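# Resolving nonlinear multiscale networks beyond trees through mutual information rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Natural systems couple processes with very different timescales through networks that are seldom linear or tree-like. Mutual information rates between trajectories were recently shown to identify such networks when the dynamics is Gaussian and the topology is a tree. In this work, we remove both restrictions. We prove that at most three conditional rates per pair of processes, evaluated at a single large but finite timescale ratio, reconstruct any network without directed cycles. The couplings may be nonlinear, non-additive and strong, and no faithfulness assumption is needed. We then exhibit a directed cycle whose rates all have the same leading behavior as those of an acyclic network, so that leading orders cannot identify all networks. For Gaussian processes, we show that the full dependence of the rates on the timescale ratio resolves directed cycles and reciprocal links as well.

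---

Signaling pathways, gene circuits and neural populations contain degrees of freedom (dofs) that relax on widely separated timescales. The way information spreads among them depends on whether each coupling runs from a fast dof to a slow one or the reverse [1]. The networks formed by these couplings are rarely trees, since a signal often reaches its target along several routes, as in feed-forward loops [2]. The couplings themselves saturate and combine their inputs nonlinearly.

Information theory describes these dependencies without reference to a model. Let $x_i^{[0,T]}$ be the trajectory of the dof $x_i$ up to time $T$. For stationary dynamics, the mutual information rate between $x_i$ and $x_j$, conditioned on a set $C$ of other dofs, is

$$R_{ij|C}=\lim_{T\to\infty}\frac1T\, I\big(x_i^{[0,T]};x_j^{[0,T]}\,\big|\,x_C^{[0,T]}\big).\tag{1}$$

Such rates are a standard measure of biochemical signal transmission [3,4]. They are unchanged when $i$ and $j$ are exchanged or time is reversed, so they have no built-in direction.

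Raiola, Nicoletti and Busiello [5] showed that timescale separation can supply this direction. In units of the slower timescale, the rate stays finite across a *direct* (fast-to-slow) link and diverges across a *feedback* (slow-to-fast) link. They combined these labels with the zeros of the fully conditioned rates and proved that the result identifies trees and forests of Gaussian processes. With loops they found degeneracies, and they suggested that other conditioning sets might reduce them. They treated nonlinear couplings numerically, within a Gaussian approximation that can differ substantially from the true rate [5,6]. Here, we give a choice of conditioning sets that removes the degeneracy for all acyclic networks, and we work with the exact rates of the nonlinear dynamics. We also determine what changes when directed cycles are present.

The mechanism is already visible with one sender and one receiver, $x_{\rm S}\Rightarrow x_{\rm R}$:

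$$\tau_{\rm S}\dot x_{\rm S}=-x_{\rm S}+\sqrt{2D_{\rm S}\tau_{\rm S}}\,\xi_{\rm S},\qquad 
\tau_{\rm R}\dot x_{\rm R}=-x_{\rm R}+f(x_{\rm S})+\sqrt{2D_{\rm R}\tau_{\rm R}}\,\xi_{\rm R}.$$

Let $\varepsilon$ be the smallest mean square error with which $f(x_{\rm S})$ can be estimated from the past of the receiver. Duncan's theorem [7] gives $R_{\rm SR}=\varepsilon/(4D_{\rm R}\tau_{\rm R})$. On the other hand, the sender keeps acquiring new noise, so a small error requires a large rate. For nonconstant $f$, we prove below that

$$\varepsilon\,(1+\tau_{\rm S}R_{\rm SR})\ge c>0,\tag{2}$$

with $c$ independent of the timescales. For $f(x)=ax$, the rates of Ref. [5] satisfy Eq. (2) as an equality with $c=a^2D_{\rm S}$. Let $r$ be the ratio of the slow timescale to the fast one, and let $\hat R_{\rm SR}$ be the rate in units of the slow timescale. There are two cases:

- For a direct link, $\varepsilon\le{\rm Var}f$ and Eq. (2) keep $\hat R_{\rm SR}$ between two positive constants.
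- For a feedback link, $\hat R_{\rm SR}(1+\hat R_{\rm SR})\ge cr/4D_{\rm R}$, so the rate diverges at least as fast as $\sqrt r$.

The labels therefore survive strong nonlinearities. They survive even for $f(x)=x^2$, where the coherence, and with it the Gaussian approximation, vanishes identically.

Consider now a set $V=\{1,\dots,N\}$ of dofs in the stationary state of

$$\tau_k\dot x_k=-x_k+f_k(x)+\sqrt{2D_k\tau_k}\,\xi_k,\qquad \tau_{k+1}/\tau_k\ge r>1,\tag{3}$$

with $D_k>0$ and independent unit white noises $\xi_k$. Each $f_k$ is continuously differentiable, grows at most polynomially, and does not depend on $x_k$. We write $x_l\Rightarrow x_k$, and call $l$ a parent of $k$, if $\partial_lf_k$ is not identically zero. This class contains the linear, cubic and saturating couplings of Ref. [5] at any strength, as well as higher-order terms such as $x_lx_m$.

The network is *acyclic* if it has no directed cycle. Acyclic networks may contain any number of undirected loops, and up to $N(N-1)/2$ links. As in Ref. [5], all dofs are observed, their timescales are known, and $\hat R_{ij|C}=\tau_{\max(i,j)}R_{ij|C}$. Throughout, $c$ and $K$ denote positive constants that depend on $N$, the $f_k$ and the $D_k$, but not on the timescales.

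To extend the two-dof argument, let $\varepsilon_k(O)$ be the smallest mean square error with which the present value of $f_k(x)$ can be estimated from the past and present of a set $O$ of dofs. Define

$$\mathcal T(O)=\sum_{k\in O}\gamma_k\,\varepsilon_k(O),\qquad \gamma_k=\frac1{4D_k\tau_k},\tag{4}$$

which is the transfer entropy rate into $O$ from the remaining dofs. Writing $Ci$ for $C\cup\{i\}$, every rate takes the form

$$R_{ij|C}=\mathcal T(Ci)+\mathcal T(Cj)-\mathcal T(C)-\mathcal T(Cij).\tag{5}$$

This identity follows from known relations between information and filtering [7–9]. Our main tool is the network version of Eq. (2). If $x_l\Rightarrow x_k$, and $O$ contains every parent of $k$ other than $l$ but not $l$ itself, then

$$\varepsilon_k(O)\,\big[1+\tau_l\mathcal T(O)\big]\ge c.\tag{6}$$

Bounding filtering errors through information is an idea of Zakai and Ziv [10]. What we need here is a bound that holds inside a network and is uniform in all the timescales. Equations (5) and (6) are proved in the End Matter.

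The reconstruction adds the dofs one at a time, from the fastest to the slowest. Let $G_j$ be the network restricted to $\{1,\dots,j\}$, and let $V_{>j}=\{j+1,\dots,N\}$. Suppose we know the ancestors ${\rm an}(i)$ and descendants ${\rm de}(i)$ of each $i$ in $G_{j-1}$, both sets excluding $i$. For $j=2,\dots,N$, we perform two steps.

**(i)** Mark each $i<j$ such that

$$\hat R_{ij|C}>r^{1/4},\qquad C={\rm an}(i)\cup V_{>j}.$$

Let $\mathcal B_j$ consist of the marked dofs and their descendants in $G_{j-1}$.

**(ii)** Mark afresh each $i<j$ outside $\mathcal B_j$ such that

$$\hat R_{ij|C}>r^{-1/2},\qquad C=V\setminus\big(\{i,j\}\cup{\rm de}(i)\cup\mathcal B_j\big).$$

Let $\mathcal A_j$ consist of the marked dofs and their ancestors in $G_{j-1}$.

We take $\mathcal B_j$ and $\mathcal A_j$ as the descendants and ancestors of $j$ in $G_j$. We also record each element of $\mathcal A_j$ as an ancestor of each element of $\mathcal B_j$. After $j=N$, we have the ancestors ${\rm An}(k)$ of every dof in the whole network. The last step is the usual test for parents once a causal order is known [11].

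**(iii)** For each $l\in{\rm An}(k)$, draw $x_l\Rightarrow x_k$ if and only if $R_{lk|C}>0$, with $C={\rm An}(k)\setminus\{l\}$.

**Result 1.** *For any acyclic system of the form (3), there is a finite $r_0$, depending only on $N$, the $f_k$ and the $D_k$, such that steps (i)–(iii) return the exact directed network whenever $r\ge r_0$. They use at most $3N(N-1)/2$ rates. Each rate in step (iii) is either zero or at least $c\,\tau_1/(\tau_k\tau_l)$.*

All these rates belong to one system with fixed timescales, so no limit has to be taken. The thresholds in steps (i) and (ii) lie inside gaps that grow as powers of $r$. For large $r$, they tolerate constant-factor errors in the rates and in the timescales. No faithfulness assumption is made: the result holds even when parallel routes cancel, as in a perfectly adapting feed-forward loop. The number of tests is optimal within a factor of three, since there are at least $2^{N(N-1)/2}$ acyclic networks and each test has two outcomes.

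It is natural to ask whether better conditioning sets could also resolve directed cycles. Take three linear dofs, $f_k=\sum_la_{kl}x_l$, with $\tau_k=r^k$ and $D_k=1$, joined by the chain $x_3\Rightarrow x_1\Rightarrow x_2$ with $a_{13}=a_{21}=1$. Adding $x_2\Rightarrow x_3$ with $a_{32}=-\sqrt8$ gives a stable directed cycle. Adding instead $x_3\Rightarrow x_2$ with $a_{23}=-2$ gives an acyclic triangle.

**Result 2.** *As $r\to\infty$, the cycle and the triangle both satisfy*

$$\hat R_{12},\ \hat R_{12|3}\to\tfrac14,\qquad \hat R_{13},\ \hat R_{13|2}\sim\tfrac r2,\qquad \hat R_{23}\sim\tfrac{\sqrt r}2,\qquad \hat R_{23|1}\to1.\tag{7}$$

These are all the rates of three dofs. The two networks thus share their zeros, labels, exponents and leading amplitudes under every conditioning. No rule based on these data can identify all networks, even if reciprocal links are excluded.

For Gaussian processes, the missing information lies in the subleading terms. Consider the sum

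$$\Theta(r)=\sum_{i<j}R_{ij\,|\,V_{>i}\setminus\{j\}},\tag{8}$$

which is the rate of the dual total correlation [12].

**Result 3.** *Consider stable linear networks, with directed cycles and reciprocal links allowed, and with $\tau_k=r^{\beta_k}$ for known exponents $0<\beta_1<\dots<\beta_N$. If the $\beta_k$ are linearly independent over the rationals, then $\Theta(r)$ on any interval of $r$ determines every $a_{kl}^2D_l/D_k$, and hence the network. For $\beta_k=k$, the same holds for every topology and all its couplings outside a set of measure zero.*

Results 2 and 3 are proved in the Supplemental Material (SM). The condition on the exponents holds for almost every choice. Unlike Result 1, however, Result 3 requires varying $r$. It establishes identifiability and does not provide a stable estimator.

In summary, conditional mutual information rates identify every acyclic multiscale network of the form (3), linear or not, at a finite timescale separation. Directed cycles can escape all leading-order signatures. In the Gaussian case, they can still be recovered from the dependence of the rates on the timescale ratio.

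These results address a different question from methods that use the arrow of time. Directed information [13], tests between past and future path segments [14,15], and the phase of Wiener filters [16] extract structure from time-asymmetric statistics and need no timescale separation. Among time-symmetric statistics, the zeros of the partial coherence reveal an undirected graph that also joins the parents of a common child [17,18]. Conditional independence between whole trajectories gives a Markov equivalence class, under faithfulness [14,19]. For a fully connected acyclic network, that class contains all $N!$ orientations. Result 1 selects the correct one from time-symmetric quantities alone, with a quadratic number of tests.

Some limitations remain. We assumed that the rates are known, and we have not studied their estimation from finite trajectories. This may be demanding in step (iii), where a positive rate can be small. Hidden dofs and nonlinear networks with directed cycles also remain open. Since Eq. (5) reduces every rate to filtering errors, it may be a useful starting point for both problems.

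## End Matter

The network is acyclic throughout the End Matter. We use three facts from SM Sec. I: the uniform bounds (S2), the bound (S3) on the one-time law, and the path identity (S5). There, $y_k$ is the trajectory $x_k$ with its relaxation removed, and ${\rm KL}$ denotes relative entropy.

### Conditional rates are combinations of filtering errors

Let $\mathcal D_T(O)$ be the relative entropy of the law of $x_O^{[0,T]}$ with respect to the stationary law of the uncoupled system, in which all $f_k=0$. The chain rule and Eq. (S5), with $\mathcal G=x_O(0)$, give

$$\mathcal D_T(O)=\mathcal D_0(O)+\sum_{k\in O}\gamma_k\int_0^T\mathbb E\Big(\mathbb E\big[f_k(x(t))\,\big|\,x_O^{[0,t]}\big]^2\Big)\,dt .$$

The first term is finite by Eq. (S3). By stationarity and martingale convergence, the integrand tends to $\mathbb Ef_k^2-\varepsilon_k(O)$ as $t\to\infty$. Therefore

$$\mathcal D_T(O)/T\to\sum_{k\in O}\gamma_k\mathbb Ef_k^2-\mathcal T(O).$$

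The reference law is a product over dofs, so the information in Eq. (1) equals $\mathcal D_T(Cij)+\mathcal D_T(C)-\mathcal D_T(Ci)-\mathcal D_T(Cj)$. The terms $\gamma_k\mathbb Ef_k^2$ cancel in this combination. Hence the limit in Eq. (1) exists and is given by Eq. (5).

### A hidden sender cannot be tracked at a small information rate

Fix a link $x_l\Rightarrow x_k$. By continuity, there is a box $\Gamma$, in the coordinates of the parents of $k$, on which $|\partial_lf_k|\ge\kappa>0$. By Eq. (S2), the stationary state lies in $\Gamma$ with probability at least $p>0$, uniformly in the timescales.

**Estimation bound.** Let $Z$ be data that determine the values at time $t$ of all parents of $k$ other than $l$. Let $\mathbb P$ be the law of $(x_l(t),Z)$. Suppose there is another law $\tilde{\mathbb P}$, with ${\rm KL}(\mathbb P\|\tilde{\mathbb P})\le p^2/8$, under which $x_l(t)$ given $Z$ is Gaussian with variance $\sigma^2$. We claim that every estimate $\hat f(Z)$ satisfies

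$$\mathbb E\big(f_k(x(t))-\hat f\big)^2\ge\kappa^2p^3\sigma^2/32.\tag{9}$$

Let $E$ be the event that the state lies in $\Gamma$ and $|f_k-\hat f|\le\kappa p\sigma/4$. Given $Z$, this event confines $x_l(t)$ to an interval of length at most $p\sigma/2$. Thus $\tilde{\mathbb P}(E)\le p/(2\sqrt{2\pi})<p/4$, and Pinsker's inequality gives $\mathbb P(E)\le p/2$. The error therefore exceeds $\kappa p\sigma/4$ with probability at least $p/2$, which proves Eq. (9).

**Filtering.** To prove Eq. (6), take a window $[0,h]$, and let $\mathcal G$ be the history of all dofs up to time $0$. Set $Z=(\mathcal G,y_O^{[0,h]})$, which determines the history of $x_O$ up to time $h$. Under $\tilde{\mathbb P}$, let $Z$ keep its law, and let $y_l^{[0,h]}$ be a Brownian motion independent of $Z$. By the chain rule,

$${\rm KL}(\mathbb P\|\tilde{\mathbb P})\le\mathcal H(Ol\,|\,\mathcal G)-\mathcal H(O\,|\,\mathcal G),$$

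with $\mathcal H$ as in Eq. (S5). The first term is at most $h\sum_{m\in Ol}\gamma_m\mathbb Ef_m^2$. In the second, the conditioning includes the whole past of $x_O$, so it is at least $h\sum_{m\in O}\gamma_m[\mathbb Ef_m^2-\varepsilon_m(O)]$. Hence, for some $K\ge1$,

$${\rm KL}(\mathbb P\|\tilde{\mathbb P})\le h\,[\mathcal T(O)+K/\tau_l].$$

Choose $h=p^2\tau_l/\{8[K+\tau_l\mathcal T(O)]\}\le\tau_l$. Under $\tilde{\mathbb P}$, the dof $x_l$ evolves in the window as an uncoupled Ornstein–Uhlenbeck process. Given $Z$, its value $x_l(h)$ is Gaussian with variance

$$\sigma^2=D_l\,(1-e^{-2h/\tau_l})\ge D_lh/2\tau_l .$$

Equation (9), applied to the optimal estimate from the history of $x_O$, gives Eq. (6).

**Smoothing.** Step (iii) requires a bound that also allows future observations. Take the window $[t-h,t+h]$. Let $Z$ consist of the states $x(t\pm h)$ and of the trajectories in the window of all dofs except $x_l$. Under $\tilde{\mathbb P}$, keep the law of $x(t-h)$ and switch off all couplings in the window. By Eq. (S5),

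$${\rm KL}(\mathbb P\|\tilde{\mathbb P})\le2h\sum_m\gamma_m\mathbb Ef_m^2\le Kh/\tau_1 .$$

This is at most $p^2/8$ for $h=c\tau_1$ with $c$ small. Under $\tilde{\mathbb P}$, the value $x_l(t)$ given $Z$ is the midpoint of an Ornstein–Uhlenbeck bridge, with variance $\sigma^2=D_l\tanh(h/\tau_l)$.

By the Markov property, revealing all trajectories outside the window does not improve the estimate based on $Z$. Therefore, any estimate $\hat f$ built from the complete trajectories of the dofs other than $x_l$ obeys

$$\mathbb E\big(f_k(x(t))-\hat f\big)^2\ge c\,\tau_1/\tau_l.\tag{10}$$

### Three rates per pair reconstruct any acyclic network

We proceed by induction on $j$, assuming that ancestors and descendants in $G_{j-1}$ are known. Fix $i<j$. Call a conditioning set $C$ *closed* if it contains $V_{>j}$ and all parents of each of its elements $k<j$.

For a closed set and any $O\supseteq C$, we have $\varepsilon_k(O)=0$ for all $k\in C$ with $k<j$. The dofs $k>j$ contribute at most $K/r$ to $\tau_j\mathcal T(O)$, because $\varepsilon_k\le\mathbb Ef_k^2\le K$. Equations (4) and (5) then give

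$$\tau_j\mathcal T(Ci)\le\tau_j\gamma_i\varepsilon_i(Ci)+K/r,\qquad \tau_j\mathcal T(Cj)\le K,\tag{11}$$

and

$$\hat R_{ij|C}=\tau_j\gamma_i\big[\varepsilon_i(Ci)-\varepsilon_i(Cij)\big]+\frac{\varepsilon_j(Cj)-\varepsilon_j(Cij)}{4D_j}+O(1/r).\tag{12}$$

Both differences in Eq. (12) are nonnegative.

**Descendants.** In step (i), $C={\rm an}(i)\cup V_{>j}$. This set is closed whenever no child of $j$ lies in ${\rm an}(i)$.

Suppose that $i$ is not a descendant of $j$ in $G_j$. Then $C$ is closed and contains all parents of $i$. The first term of Eq. (12) vanishes, so $\hat R_{ij|C}\le K$. For large $r$, the dof $i$ is not marked.

Suppose instead that $i$ is a *first child*, meaning a child of $j$ with no child of $j$ in ${\rm an}(i)$. Then $C$ is closed and contains all parents of $i$ except $j$, so $\varepsilon_i(Cij)=0$. Set $u=\tau_j\gamma_i\varepsilon_i(Ci)$. Apply Eq. (6) to the link $x_j\Rightarrow x_i$ with $O=Ci$, and use Eq. (11):

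$$u\,(u+K)\ge c\,\tau_j/\tau_i\ge c\,r .$$

By Eq. (12), $\hat R_{ij|C}\ge u-K\ge c\sqrt r-K$. For large $r$, the dof $i$ is marked.

Thus only descendants of $j$ are marked, and all first children are. Since $G_{j-1}$ is acyclic, every descendant of $j$ in $G_j$ is a first child or descends from one in $G_{j-1}$. Hence $\mathcal B_j$ is exactly the set of descendants of $j$ in $G_j$.

**Ancestors.** In step (ii), let $k<j$ be either $i$ or an element of $C$. A parent of $k$ in $\mathcal B_j\cup\{j\}$ would place $k$ in $\mathcal B_j$. A parent in ${\rm de}(i)\cup\{i\}$ would place $k$ in ${\rm de}(i)$. Both are impossible, so all parents of $k$ lie in $C$. The set $C$ is therefore closed, and the first term of Eq. (12) vanishes. Moreover, by acyclicity, no parent of $j$ lies in $\mathcal B_j$.

Suppose that $i$ is not an ancestor of $j$ in $G_j$. Then no parent of $j$ lies in ${\rm de}(i)\cup\{i\}$, so all of them lie in $C$. The second term of Eq. (12) vanishes as well, and $\hat R_{ij|C}\le K/r$. For large $r$, the dof $i$ is not marked.

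Suppose instead that $i$ is a *last parent*, meaning a parent of $j$ with no parent of $j$ in ${\rm de}(i)$. Then all other parents of $j$ lie in $C$, so $\varepsilon_j(Cij)=0$. Apply Eq. (6) to the link $x_i\Rightarrow x_j$ with $O=Cj$. Equation (11) gives $\tau_i\mathcal T(Cj)\le K$, so $\varepsilon_j(Cj)\ge c$ and $\hat R_{ij|C}\ge c-K/r$. For large $r$, the dof $i$ is marked.

Every ancestor of $j$ in $G_j$ is a last parent or an ancestor of one in $G_{j-1}$. Hence $\mathcal A_j$ is exactly the set of ancestors of $j$ in $G_j$. Any directed path of $G_j$ that is absent from $G_{j-1}$ contains $j$, so $\mathcal A_j$ and $\mathcal B_j$ give all the new ancestral relations. This completes the induction. It imposes finitely many conditions on $r$, which define $r_0$.

**Links.** Let $l\in{\rm An}(k)$ and $C={\rm An}(k)\setminus\{l\}$. The trajectories of the ancestors of $k$ are independent of $\xi_k$, so they may be included in the initial information $\mathcal G$. Apply Eq. (S5) to $y_k$ twice, with $\mathcal G=(x_k(0),x_{Cl}^{[0,T]})$ and with $\mathcal G=(x_k(0),x_C^{[0,T]})$. Subtracting, and using the chain rule for mutual information, we obtain

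$$I\big(x_k^{[0,T]};x_l^{[0,T]}\big|x_C^{[0,T]}\big)=I_0+\gamma_k\int_0^T\mathbb E\Big(f_k-\mathbb E\big[f_k\big|x_C^{[0,T]},x_k^{[0,t]}\big]\Big)^2dt,$$

where $f_k=f_k(x(t))$ and $I_0=I(x_k(0);x_l^{[0,T]}|x_C^{[0,T]})$.

Given the complete trajectories of its ancestors, $x_k(0)$ is Gaussian with mean $\mu_k$ and variance $D_k$, by Eq. (S1). Thus $0\le I_0\le\mathbb E\mu_k^2/2D_k$ for all $T$. If $l$ is not a parent of $k$, the integrand vanishes and $R_{lk|C}=0$. If it is a parent, Eq. (10) gives $R_{lk|C}\ge c\,\tau_1/(\tau_k\tau_l)$.

Each of the three steps uses at most one rate per pair. This proves Result 1.

## Supplemental Material

### I. Notation and definitions

#### A. Stationary state of an acyclic network

Order the dofs so that parents precede their children. The stationary solution of Eq. (3) is built recursively as

$$x_k(t)=\mu_k(t)+\eta_k(t),\qquad \mu_k(t)=\int_0^\infty e^{-s}f_k\big(x(t-\tau_ks)\big)\,ds.\tag{S1}$$

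Here the $\eta_k$ are independent stationary Ornstein–Uhlenbeck processes with variances $D_k$. The process $\mu_k$ depends only on the trajectories of earlier dofs, and $\eta_k$ is independent of these. We claim that, for every bounded box $\Gamma$ with nonempty interior,

$$\mathbb Ef_k^2\le K,\qquad \mathbb E\mu_k^2\le K,\qquad \mathbb P\big(x(t)\in\Gamma\big)\ge p(\Gamma)>0,\tag{S2}$$

uniformly in the timescales.

Minkowski's inequality and stationarity bound each $L^n$ norm of $\mu_k$ by that of $f_k$. Since the $f_k$ grow at most polynomially, induction bounds all moments and gives the first two inequalities.

For the third, suppose that the dofs preceding $k$ lie in their intervals with probability at least $p'$. By Chebyshev's inequality, there is an $M$, independent of the timescales, such that this event and $|\mu_k|\le M$ hold together with probability at least $p'/2$. The joint event is independent of $\eta_k(t)$. Requiring also that $x_k(t)$ lie in its interval $I_k$ leaves a probability of at least

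$$\tfrac12\,p'\min_{|\mu|\le M}\mathbb P(\mu+\eta_k\in I_k)>0,$$

which completes the induction.

Finally, the chain rule and the convexity of relative entropy, applied to Eq. (S1), give

$$\mathcal D_0(O)\le\mathcal D_0(V)\le\sum_k\mathbb E\mu_k^2/2D_k<\infty.\tag{S3}$$

#### B. Relative entropy of trajectories

Define

$$y_k(t)=\sqrt{\frac{\tau_k}{2D_k}}\Big[x_k(t)-x_k(0)+\frac1{\tau_k}\int_0^tx_k(s)\,ds\Big].\tag{S4}$$

The pair $(x_k(0),y_k^{[0,t]})$ and the trajectory $x_k^{[0,t]}$ determine each other. Equation (3) becomes $dy_k=\sqrt{2\gamma_k}\,f_k\,dt+db_k$, with independent Brownian motions $b_k$.

We use the following consequence of the innovations theorem and Girsanov's formula [7,20]. Let $dy=u\,dt+db$, where $b$ is a vector Brownian motion in some filtration, $u$ is progressively measurable, and $\mathbb E\int_0^T|u|^2dt<\infty$. Let $\mathcal G$ be information available at time $0$ in that filtration. Then the relative entropy of the law of $y^{[0,T]}$ given $\mathcal G$ with respect to the Wiener measure, averaged over $\mathcal G$, is $\frac12\int_0^T\mathbb E\big|\mathbb E[u_t|\mathcal G,y^{[0,t]}]\big|^2dt$.

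For $y_O$, we denote this quantity by $\mathcal H(O|\mathcal G)$, so that

$$\mathcal H(O\,|\,\mathcal G)=\sum_{k\in O}\gamma_k\int_0^T\mathbb E\Big(\mathbb E\big[f_k(x(t))\,\big|\,\mathcal G,y_O^{[0,t]}\big]^2\Big)dt.\tag{S5}$$

The integrability condition follows from Eq. (S2).

#### C. Rates of Gaussian networks

Consider any stable linear network, and set

$$W_{kl}=\delta_{kl}-a_{kl}\sqrt{D_l/D_k},\qquad J_{kl}=W_{kl}/\sqrt{\tau_k\tau_l}.$$

After rescaling each dof to have unit noise, the inverse spectral matrix is $P=(J+{\rm i}\omega)^\dagger(J+{\rm i}\omega)$. The rates follow from the partial coherence [3,5,17] as $R_{ij|C}=-\frac1{4\pi}\int\log(1-\phi_{ij|C})\,d\omega$.

Let $U=V\setminus Cij$, and let $P_U$ be the principal submatrix of $P$ on $U$. Marginalizing over $U$ amounts to a Schur complement, so

$$1-\phi_{ij|C}=\frac{\det P_{Uij}\,\det P_U}{\det P_{Ui}\,\det P_{Uj}}.$$

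Therefore

$$2R_{ij|C}=\Lambda_{Ui}+\Lambda_{Uj}-\Lambda_U-\Lambda_{Uij},\qquad \Lambda_U=\frac1{2\pi}\int_{-\infty}^{\infty}\log\frac{\det P_U}{\omega^{2|U|}}\,d\omega,\tag{S6}$$

with $\Lambda_\emptyset=0$. Writing $\det P_U=\prod_n(\omega^2+\lambda_n^2)$ with ${\rm Re}\,\lambda_n>0$ gives $\Lambda_U=\sum_n\lambda_n$. In particular,

$$\Lambda_V=\sum_k\frac1{\tau_k},\qquad \Lambda_j^2=q_j:=\sum_k\frac{W_{kj}^2}{\tau_k\tau_j},\tag{S7}$$

and

$$\Lambda_{ij}^2=q_i+q_j-(J_{ij}-J_{ji})^2+2\sqrt{q_iq_j-[(J^{\mathsf T}J)_{ij}]^2}.\tag{S8}$$

### II. Rates of the three-node cycle and triangle

We prove Result 2. The triangle is stable because it is acyclic. The characteristic equation of the cycle is $\prod_k(1+s\tau_k)+\sqrt8=0$. It satisfies the Routh–Hurwitz condition because $(\sum_k\tau_k)(\sum_k1/\tau_k)\ge9>1+\sqrt8$.

With $z=1/r$, Eqs. (S7) and (S8) give $\Lambda_V=z+z^2+z^3$ and the following values.

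| | Cycle | Triangle |
|---|---|---|
| $\Lambda_1^2$ | $z^2+z^3$ | $z^2+z^3$ |
| $\Lambda_2^2$ | $z^4+8z^5$ | $z^4$ |
| $\Lambda_3^2$ | $z^4+z^6$ | $z^4+4z^5+z^6$ |
| $\Lambda_{12}^2$ | $z^2+z^4+8z^5+2z^3\sqrt{1+8z+8z^2}$ | $(z+z^2)^2$ |
| $\Lambda_{13}^2$ | $z^2+z^3+z^6+2z^{7/2}\sqrt{1+z+z^2}$ | $z^2+z^3+4z^5+z^6+2z^{7/2}\sqrt{1+z+z^2}$ |
| $\Lambda_{23}^2$ | $2z^4+z^6+2z^4\sqrt{1+8z+z^2}$ | $2z^4+z^6+2z^4\sqrt{1+z^2}$ |

Up to $O(z^3)$, both networks have

$$\Lambda_1=z+\tfrac12z^2,\qquad \Lambda_{12}=z+z^2,\qquad \Lambda_{13}=z+\tfrac12z^2+z^{5/2}.$$

Up to $O(z^4)$, the triple $(\Lambda_2,\Lambda_3,\Lambda_{23})$ equals $(z^2+4z^3,\ z^2,\ 2z^2+2z^3)$ for the cycle and $(z^2,\ z^2+2z^3,\ 2z^2)$ for the triangle.

For $\{i,j,k\}=\{1,2,3\}$, Eq. (S6) reads

$$2R_{ij|k}=\Lambda_i+\Lambda_j-\Lambda_{ij},\qquad 2R_{ij}=\Lambda_{ik}+\Lambda_{jk}-\Lambda_k-\Lambda_V.$$

In both networks, we obtain

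$$R_{12},R_{12|3}\sim\tfrac14z^2,\qquad R_{13},R_{13|2}\sim\tfrac12z^2,\qquad R_{23}\sim\tfrac12z^{5/2},\qquad R_{23|1}\sim z^3.$$

Multiplying by $\tau_{\max(i,j)}$ gives Eq. (7).

### III. Identifiability of Gaussian networks with cycles

We prove Result 3. Insert Eq. (S6) into Eq. (8), with $U=\{1,\dots,i-1\}$. The sum over $i$ telescopes to $\Lambda_j+\Lambda_{\{1,\dots,j-1\}}-\Lambda_{\{1,\dots,j\}}$. The sum over $j$ then gives

$$2\Theta=\sum_j\big(\sqrt{q_j}-1/\tau_j\big).$$

Two networks with the same $\Theta$ on an interval of $r$ therefore satisfy

$$\sum_j\sqrt{q_j}=\sum_j\sqrt{q_j'}\tag{S9}$$

on that interval. It suffices to show that $q_j=q_j'$ as polynomials, since their coefficients are the $W_{kj}^2$.

We use a standard fact of Kummer theory [21]. In a field of characteristic zero, say that two nonzero elements are in the same *square class* if their ratio is a square. Square roots of elements in pairwise distinct square classes are linearly independent over the field.

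#### A. Rationally independent exponents

Let $z_k=r^{-\beta_k}$. Then $q_j=z_j\ell_j$, where $\ell_j=\sum_kW_{kj}^2z_k$ is a linear form in which $z_j$ has coefficient one.

The product of $\sum_j\pm\sqrt{q_j}+\sum_j\pm\sqrt{q_j'}$ over all choices of signs is a polynomial in $z_1,\dots,z_N$. By Eq. (S9), it vanishes for $r$ in an interval. Distinct monomials are distinct powers of $r$, so the polynomial is zero. One of the signed sums therefore vanishes in the algebraic closure of $\mathbb C(z_1,\dots,z_N)$.

Suppose that $j$ has a child in the first network. Then $\ell_j$ has at least two terms. By unique factorization, the only other radicand that can share the square class of $q_j$ is $q_j'$, and it does so only if $\ell_j'\propto\ell_j$. The term $\sqrt{q_j}$ must cancel, so this proportionality holds. The coefficient of $z_j$ then forces $\ell_j'=\ell_j$.

The same argument applies if $j$ has a child in the second network. If it has a child in neither, then $q_j=q_j'=z_j^2$.

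#### B. Geometric timescales

For $\beta_k=k$ and $z=1/r$, we have $q_j=\sum_kW_{kj}^2z^{k+j}$. We assume the following of the first network only, for each $j$ that has a child:

- **(a)** The nonzero roots of $q_j$ are simple and are not roots of any other $q_l$.
- **(b)** No set of children $k$ of $j$ has $\sum_k1/|W_{kj}|=1$.

For a given topology, these conditions exclude a set of couplings of measure zero. For (a), note that different $q_j$ involve different couplings, and that a polynomial with a prescribed set of at least two monomials generically has simple nonzero roots.

Write $q_l=g_l^2h_l$ and $q_l'=g_l'^2h_l'$, where $h_l$ and $h_l'$ are monic and squarefree, and the polynomials $g_l$ and $g_l'$ are positive for $z>0$. Fix a dof $j$ with a child. By (a), $g_j$ is a monomial and $h_j$ differs from every other $h_l$. Linear independence in Eq. (S9) gives

$$\sum_{l\in L}g_l'=g_j,\qquad L=\{l:h_l'=h_j\}.$$

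The lowest and highest coefficients of each $g_l'$ are positive, so they cannot cancel in this sum. Hence $g_l'=\theta_lg_j$, with $\theta_l>0$ and $\sum_{l\in L}\theta_l=1$. It follows that $q_l'=\theta_l^2q_j$.

The coefficient of $z^{2l}$ in $q_l'$ is one, so $\theta_l=1/|W_{2l-j,\,j}|$. For $l\ne j$, this requires $2l-j$ to be a child of $j$. Condition (b) then forces $j\in L$. Since $\theta_j=1$, we conclude that $q_j'=q_j$.

Removing these terms from Eq. (S9) leaves $\sum_j(\sqrt{q_j'}-z^j)=0$, where $j$ runs over the dofs without children in the first network. Each term is nonnegative, so $q_j'=z^{2j}=q_j$ for these dofs as well. This completes the proof of Result 3.
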